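\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Descents and inversion sets for large monotone triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamaker and Reiner extended weak order and descents from permutations to monotone triangles. They asked whether the resulting Eulerian numbers $h_0,\ldots,h_{n-1}$ are unimodal, and whether $h_{n-2}$ is always the largest. We show that for all large $n$ the sequence is strictly increasing, each term exceeding the previous one by a factor of at least $n^{1/2-o(1)}$. Hence it is eventually unimodal, the second question has a negative answer, and almost every monotone triangle is maximal in weak order. The proof combines the Yang--Baxter equation with injections that work uniformly over all rank selections of Terwilliger's poset.

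We also show that any notion of inversion set encoding this weak order needs exponentially many possible inversions, and that comparing two triangles is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

The Eulerian numbers, which count permutations by descents, are symmetric and peak in the middle. This paper concerns their analogue for \emph{alternating sign matrices} \cite{MRR}, where the picture turns out to be very different.

We view these matrices as \emph{monotone triangles}. These are the sequences $T=(T_0,\ldots,T_n)$ of subsets $T_j=\{T_{j,1}<\cdots<T_{j,j}\}$ of $[n]=\{1,\ldots,n\}$ with
\[
T_{j+1,i}\le T_{j,i}\le T_{j+1,i+1}.
\]
They form a set $\MT_n$, which is the set of maximal chains in a poset $\Phi_n$ of Terwilliger \cite{Ter}.

Hamaker and Reiner \cite{HR} let $T\times\pi_k$ be the triangle obtained by making the row $T_k$ as small as the other rows permit. The operators $\pi_k$ generate an action of the $0$-Hecke monoid, and one writes $T\le_W T'$ in \emph{weak order} when $T$ lies in the orbit of $T'$. The \emph{descent set} is $\Des(T)=\{k: T\times\pi_k\ne T\}$. They showed that weak order shells $\Phi_n$, so that the $h$-vector of $\Phi_n$ is given by
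\[
h_i=\#\{T\in\MT_n:\#\Des(T)=i\},\qquad 0\le i\le n-1.
\]
Their data reach $n=8$, where
\[
(h_0,\ldots,h_7)=(1,\ 247,\ 11264,\ 172222,\ 1108243,\ 3260759,\ 4280764,\ 2016716).
\]
For each $n$ from $3$ to $8$, the largest entry is $h_{n-2}$, and it is at least twice $h_{n-1}$. They asked whether $\sum h_it^i$ is real-rooted, or log-concave, or at least unimodal \cite[Question 6.4]{HR}, and whether $h_{n-2}$ is always the largest entry \cite[Question 6.5]{HR}. Our main result determines the shape of the sequence for large $n$.

\begin{theorem}\label{t:main}
For all sufficiently large $n$, and every $i$ with $0\le i\le n-2$,
\[
h_{i+1}\ \ge\ \frac{\sqrt n}{\log^7 n}\; h_i .
\]
In particular $h_0<h_1<\cdots<h_{n-1}$, so the $h$-vector of $\Phi_n$ is unimodal and its largest entry is the last.
\end{theorem}

The exponent $1/2$ cannot be improved.

\begin{theorem}\label{t:top}
As $n\to\infty$, one has $h_{n-2}=n^{-1/2+o(1)}\,\#\MT_n$ and $h_{n-1}=(1-n^{-1/2+o(1)})\,\#\MT_n$.
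\end{theorem}

The number $h_{n-1}$ counts the maximal elements of weak order \cite[Lemma 6.2]{HR}, and it is the number of spheres in the homotopy type of the proper part of $\Phi_n$. So both are asymptotic to the number of alternating sign matrices. For permutations both are equal to $1$. We do not settle real-rootedness or log-concavity, and our threshold for $n$ is enormous.

The closest earlier result that we know is Gorin's theorem \cite{Gorin}, building on Gorin and Panova \cite{GP}, that the top rows of a random monotone triangle converge to the GUE corners process. It implies that each fixed $k$ is a descent with probability tending to $1$. Theorem~\ref{t:main} requires control of all rows, and under conditioning on arbitrary sets of non-descents. Such events can be exponentially rare in $n^2$, and we know no exact formula for the conditioned measures.

The strategy is to show that every proper rank selection of $\Phi_n$ gains many chains when a suitable rank is restored. An entropy count finds a place where the rows change rapidly (Section~\ref{s:chains}). The Yang--Baxter equation moves this flexibility next to a missing rank (Section~\ref{s:YB}). It arrives either as many small freedoms or as one entry that can move very far. In the second case, Section~\ref{s:loose} shows that one such entry produces many. Section~\ref{s:insert} converts both outcomes into a count, and Section~\ref{s:proof} assembles the proof.

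Hamaker and Reiner also asked whether weak order on $\MT_n$ is described by inclusion of inversion sets, as it is for permutations \cite[Question 8.1]{HR}. Every poset is described by inclusion of its principal ideals, so the issue is how many possible inversions are needed. Permutations need only $\binom n2$. Section~\ref{s:inv} proves the following.

\begin{theorem}\label{t:inv}\
\begin{enumerate}
\item[(a)] Suppose that subsets $\Inv(T)$ of a set $U$ are assigned to the $T\in\MT_n$, so that $T\le_W T'$ if and only if $\Inv(T)\subseteq \Inv(T')$. Then $\#U\ge 2^{\lfloor (n-2)/5\rfloor}$.
\item[(b)] Deciding whether $T\le_W T'$ is NP-complete.
\end{enumerate}
\end{theorem}

Other recent work on this order includes its connection with the geometry of intersections of Schubert varieties, by Escobar, Klein and Weigandt \cite{EKW1,EKW2}, and its extension to all Coxeter groups by Defant \cite{Defant}, who also disproved \cite[Conjecture 8.2]{HR}.

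\section{Chains, corner sums, and ranges}\label{s:chains}

Through Section~\ref{s:proof}, the integer $n$ is sufficiently large, and $c,C$ denote positive absolute constants that may change from line to line. We fix
\[
K=203,\qquad \tau=10\log_2 n,\qquad \lambda=\log^2 n .
\]

For $J\subseteq[n-1]$ let $\bar J=J\cup\{0,n\}$. A \emph{$J$-chain} is a chain $(T_j)_{j\in\bar J}$ in $\Phi_n$ with $\#T_j=j$. By \cite[Proposition 2.4]{HR}, the chain condition is
\begin{equation}\label{e:entries}
T_{j',i}\le T_{j,i}\le T_{j',\,i+j'-j}\qquad\text{for consecutive } j<j' \text{ in }\bar J,
\end{equation}
and every chain extends to a monotone triangle. In terms of the \emph{corner sums} $r(j,x)=\#(T_j\cap[x])$, for $0\le x\le n$, it reads
\begin{equation}\label{e:sums}
0\le r(j',x)-r(j,x)\le j'-j .
\end{equation}
Let $f_J$ be the number of $J$-chains, and let $\PP_J,\EE_J$ refer to a uniformly random one. The shelling in \cite[\S6]{HR} gives
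\begin{equation}\label{e:f}
f_J=\#\{T\in\MT_n:\Des(T)\subseteq J\}.
\end{equation}

The elements of $[n]\setminus T_j$ are the \emph{holes} of row $j$. There are two useful symmetries. The \emph{mirror} replaces each entry $x$ by $n+1-x$. The \emph{flip} replaces $T_j$ by $[n]\setminus T_{n-j}$, so it reverses the ranks and exchanges entries with holes.

\begin{definition}
Fix $a<k<b$ and the rows $T_a,T_b$. The largest and smallest possible corner sums for a row of rank $k$ between them are
\[
r^+(x)=\min\bigl(r(a,x)+k-a,\ r(b,x)\bigr),\qquad r^-(x)=\max\bigl(r(a,x),\ r(b,x)-(b-k)\bigr).
\]
They differ exactly on the set of columns
\[
X(a,b)=\{x: 0<r(b,x)-r(a,x)<b-a\}.
\]
The \emph{range} of the $i$th entry of row $k$ is the interval $\{x:r^-(x)<i\le r^+(x)\}$. Its size is the difference between the largest and smallest possible values of $T_{k,i}$. The range of the $i$th hole is $\{x:x-r^+(x)<i\le x-r^-(x)\}$.
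\end{definition}

Note that $X(a',b')\subseteq X(a,b)$ whenever $a\le a'<b'\le b$.

\begin{lemma}\label{l:thick}
Let $a<b$ be consecutive in $\bar J$, with $d=\lfloor (b-a)/2\rfloor\ge1$, and let $k=a+d$. Then $f_{J\cup k}\ge 2^d f_J$.
\end{lemma}

\begin{proof}
Fix a $J$-chain. The difference $r(b,x)-r(a,x)$ goes from $0$ to $b-a$ in steps of size at most $1$, so it equals $d$ at some $x_0$. There $r^+-r^-=d$, which forces $d\le x_0\le n-d$. Let $\gamma$ be any function with steps in $\{0,1\}$ that equals $r^-(x_0)$ for $x\le x_0-d$ and $r^+(x_0)$ for $x\ge x_0+d$. Then $r^-\le\gamma\le r^+$ on $[x_0-d,x_0+d]$. So the functions $\max(r^-,\min(\gamma,r^+))$ give $\binom{2d}{d}\ge2^d$ different rows of rank $k$.
\end{proof}

\begin{lemma}\label{l:entropy}
Suppose that consecutive elements of $\bar J$ differ by at most $\tau$. Then some consecutive pair $j<j'$ in $\bar J$ has
\[
\EE_J\,\#(T_j\sd T_{j'})\ge cn/\log^2 n.
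\]
\end{lemma}

\begin{proof}
Round each of the numbers $(j+x)/2-\lfloor n/4\rfloor$ up or down arbitrarily, and then truncate it to lie between $\max(0,j+x-n)$ and $\min(j,x)$. The result is always the array of corner sums of a monotone triangle. Truncation has no effect when $j$ and $x$ are within $n/10$ of $n/2$. In that square, the rows in $J$ contain at least $cn^2/\tau$ positions with $j+x$ odd. Hence $\log f_J\ge cn^2/\log n$.

On the other hand, a chain is determined by the at most $n$ sets $\Delta=T_j\sd T_{j'}$, and each has entropy at most $(1+\EE_J\#\Delta)\log(n+1)$. Now use subadditivity of entropy.
\end{proof}

\section{Inserting a row}\label{s:insert}

\begin{definition}
A \emph{band} for $J$ is a triple $a<k<b$ with $a,b\in\bar J$ and $k\notin J$, such that $b-k\le K$ and every element of $J$ strictly between $a$ and $b$ is at least $k-K$.

Given $T_a,T_b$, a \emph{filling} is a choice of the rows strictly between them, with ranks in $J\cup k$, that forms a chain. The \emph{gain} $G=G(T_a,T_b)$ is the number of fillings, divided by the number of different fillings that remain once row $k$ is erased.
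\end{definition}

Grouping chains by their rows outside the band gives
\begin{equation}\label{e:gain}
f_{J\cup k}/f_J=\EE_J\, G(T_a,T_b).
\end{equation}

\begin{lemma}\label{l:insert}
Fix a band and the rows $T_a,T_b$.
\begin{enumerate}
\item[(a)] If $p$ entries of row $k$, or $p$ holes of row $k$, have ranges of size at least $\rho$, then $G\ge(\rho/C_0)^p$. Here $C_0$ is an absolute constant.
\item[(b)] Suppose that $X(a,b)$ contains columns $x_1<\cdots<x_M$, with $M\ge n^{1/10}$, such that every interval $(x_s,x_{s+1}]$ contains both an entry and a hole of $T_b$. Then $G\ge n^{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsf{Assertion (a).} We will use only that $r^+-r^-\le K$ and that the rows of a filling are within distance $K$ of row $k$. These facts are preserved by the flip, so it suffices to treat entries.

Regard the entries of a filling as variables. They are subject to \eqref{e:entries} and to strict increase along rows. Each constraint has the form $v\le v'$ or $v+1\le v'$, where one side may be a constant from $T_a$ or $T_b$. There is no directed cycle of constraints, since $2i-j$ increases along each of them.

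For a set $S$ of variables in row $k$, let $N(S)$ be the number of different fillings that remain once $S$ is erased. It suffices to show that
\begin{equation}\label{e:step}
N(S)\ge (\rho/C_0)\,N(S\cup\xi)
\end{equation}
for each variable $\xi=T_{k,i}\notin S$ whose smallest and largest possible values $m^-,m^+$ differ by at least $\rho$.

In any filling, $r(k,m^-)\ge i-K$ and $r(k,m^+)\le i+K$. So each of its rows has at most $3K$ entries in $(m^-,m^+]$, and at most $d=3K(2K+1)$ variables have values there. Put $t+1=\lfloor \rho/(2d+2)\rfloor$. We may assume $t\ge0$, since otherwise \eqref{e:step} is trivial.

Choose one filling to represent each object counted by $N(S\cup\xi)$. Suppose first that it has $\xi\ge(m^-+m^+)/2$. Among the $d+1$ intervals
\[
(u,u+t+1],\qquad u=m^-+s(t+1),\quad 0\le s\le d,
\]
one contains the value of no variable, and $\xi$ lies above it. Let $P$ be the set of variables other than $\xi$ from which a directed path of constraints leads to $\xi$. Lower by $t$ each variable in $P$ that exceeds $u$, and lower $\xi$ by any one of $0,1,\ldots,t$.

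The result is a filling. Indeed, a lowered variable is still greater than $u+1$. Each of its lower bounds is either a variable lowered by $t$, or a variable that is at most $u$, or a constant, which is at most $m^-\le u$. The original filling, with $S\cup\xi$ erased, can be recovered from the new one, with $S\cup \xi$ erased, once $s$ is known.

If $\xi<(m^-+m^+)/2$, raise variables in the same way. Altogether $(2d+2)N(S)\ge(t+1)N(S\cup\xi)$, which gives \eqref{e:step}.

\medskip\noindent
\textsf{Assertion (b).} Put $L=\lceil 2C_0\rceil$, and call a range \emph{long} if its size is at least $L$. By (a), we may assume that there are fewer than $20\log_2n$ long ranges of entries and holes together.

On the range of an entry, $r(b,x)$ takes at most $b-k\le K$ values. On the range of a hole, the same holds for $x-r(b,x)$. So each range contains at most $K$ of the $x_s$. We can therefore select at least $M/(4L)$ of the $x_s$ that lie in no long range and are at distance at least $2L$ from one another. The \emph{box} around a selected column $x$ consists of the positions $(j,y)$ in the rows of a filling with $|y-x|<L$.

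We claim that in any filling, $r(k,x)$ can be changed by altering corner sums in this box only. Since $x\in X(a,b)$, we may assume by the mirror symmetry that $r(k,x)<r^+(x)$. Replace $r(j,y)$ by its maximum with
\[
r(k,x)+1-(k-j)_+-(x-y)_+ .
\]
This function lies below the largest filling, so the result is a filling. If it changes $r(j,y)$, then it changes $r(k,y)$. When $y>x$, this means that $r(k,\cdot)$ was constant on $[x,y]$ and has increased there, so $[x,y]$ lies in the range of an entry. When $y<x$, it means likewise that $[y,x]$ lies in the range of a hole. In both cases $|y-x|<L$, which proves the claim.

Given fillings $r\le r'$ with $r\neq r'$, one may raise $r$ by $1$ at a position that minimizes $r(j,y)-(j+y)/2$ among those where $r<r'$, and the result is again a filling. Repeating this, we find two fillings of the box that differ only at $(k,x)$.

Now fix the corner sums outside all boxes. The boxes can then be filled independently, each in at most $Q$ ways for an absolute constant $Q$. In each box, erasing row $k$ identifies at least two of these ways. Hence $G\ge(1+1/Q)^{M/(4L)}\ge n^{10}$.
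\end{proof}

\section{Loose entries}\label{s:loose}

An entry of a chain is \emph{$\ell$-loose} if it can be increased by $\ell$, and also decreased by $\ell$, with all other entries unchanged. Loose holes are defined by the flip.

The next lemma passes looseness down to the following row. The reason is that a diagonal of the triangle which takes one long step tends to keep moving quickly, and the neighboring diagonal must move quickly as well, because the two are adjacent in the bottom row. Resampling a single diagonal is also the method of Gorin's tightness estimate \cite{Gorin}.

\begin{lemma}\label{l:loose}
Let $j,j+1\in J$, let $\ell\ge n^{1/5}$ be an integer, and let $\epsilon\in\{0,1\}$. Let $\Omega$ be a set of at least $n^{-4}f_J$ $J$-chains in which $T_{j,i}$ is $\ell$-loose. Then there is a set $\Omega'$ of at least $\#\Omega/\lambda$ $J$-chains in which $T_{j+1,i+\epsilon}$ is $\lfloor\ell/\lambda^2\rfloor$-loose, each differing from some chain of $\Omega$ by at most $\ell/4$ in every entry.
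\end{lemma}

\begin{proof}
By the mirror symmetry, assume $\epsilon=1$. List the ranks of $\bar J$ from $j$ onward as $j=j_0<j_1<\cdots<j_q=n$, and put
\[
y_s=T_{j_s,i}\quad(s\ge0),\qquad z_s=T_{j_s,i+1}\quad(s\ge1).
\]
Both sequences weakly decrease. In $\Omega$ one has $y_1\le y_0-\ell$ and $z_1\ge y_0+\ell$. Call a chain \emph{$R$-separated} if $z_{s+1}-y_s>\ell/2$ for $0\le s<R$. No chain is $q$-separated, since $z_q=i+1$ and $y_{q-1}\ge i$.

\medskip\noindent
\textsf{Step 1: $y$ moves quickly.} For $1\le R\le q$, call a chain \emph{$R$-bad} if it is $R$-separated, with $y_1\le y_0-\ell$ and $y_0-y_R\le\ell R/\lambda$. This forces $R\ge\lambda$. We claim that it has probability at most $e^{-\lambda/10}$.

Fix all entries except $y_1,\ldots,y_{R-1}$, and let $\Lambda=y_0-y_R$. Encode a bad choice of these entries by a word with $R-1$ letters $V$ and $\Lambda-\ell$ letters $H$. The $V$'s stand for $y_{R-1},\ldots,y_1$, and $y_s-y_R$ is the number of $H$'s before the corresponding $V$. Insert $u=\lfloor\ell/2\rfloor$ marked $H$'s anywhere. Each $y_s$ increases by at most $u$, so it stays at most $y_0$ and less than $z_{s+1}$. By \eqref{e:entries} the result is a chain.

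There are $\binom{\Lambda-\ell+R-1+u}{u}$ ways to insert the letters, and each resulting word has $\binom{\Lambda-\ell+u}{u}$ markings. So the conditional probability of being $R$-bad is at most
\[
\Bigl(\frac{\Lambda}{\Lambda+R-1}\Bigr)^{u}\le\Bigl(1+\frac{\lambda}{2\ell}\Bigr)^{-u}\le e^{-\lambda/10}.
\]
Discard from $\Omega$ the chains that are $R$-bad for some $R$. At least half of $\Omega$ remains.

\medskip\noindent
\textsf{Step 2: $z$ moves quickly.} Put $v=\lfloor\ell/(4\lambda)\rfloor$, and call an index $s$ \emph{slow} if $z_1-z_s\le2vs$. In a remaining chain, if $1,\ldots,s$ are all slow, then the chain is $s$-separated. This is clear for $s=1$. If the chain is $s$-separated and $s+1$ is slow, then, as it is not $s$-bad,
\[
z_{s+1}\ge y_0+\ell-4vs\ge y_0+\ell-\ell s/\lambda>y_s+\ell ,
\]
which completes the induction.

Consequently some index is not slow. Setting $z_s=z_q$ for $s>q$, it follows that there is a least power of two $R$ with $z_1-z_R\ge vR$. Keep only the chains having the most common value of $R$. This loses a factor of at most $\log_2n$.

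Put $z_*=z_1-vR$, and call an index $s<\min(R,q)$ \emph{active} if $z_s\ge z_*$. The active indices form an initial segment containing $1$. They are all slow: for $s\le R/2$ by minimality of $R$, and for $s>R/2$ because $z_1-z_s\le vR$. So $z_s-y_{s-1}>\ell/2$ for every active $s$.

\medskip\noindent
\textsf{Step 3: creating a loose entry.} Encode the active $z_s$ by a word with $vR$ letters $H$ and fewer than $R$ letters $V$, where $z_s-z_*$ is the number of $H$'s before the corresponding $V$. Delete any $t=\lfloor v/2\rfloor$ of the $H$'s. This lowers $z_1$ by exactly $t$. It lowers every active $z_s$ by at most $t$, keeping it at least $z_*$ and greater than $y_{s-1}$. So the result is a chain. Finally raise $z_1$ by $\lfloor t/2\rfloor$, which makes it $\lfloor t/2\rfloor$-loose.

The new chain determines $z_*$ and the shortened word. There are $\binom{vR}{t}$ ways to delete letters and at most $\binom{vR+R}{t}$ ways to restore them. The ratio of these numbers is at least $\exp(-tR/(vR-t))\ge 1/e$. So we obtain at least $\#\Omega/(2e\log_2n)\ge\#\Omega/\lambda$ chains. Since $t\le\ell/4$ and $\lfloor t/2\rfloor\ge\ell/\lambda^2$, they have the required properties.
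\end{proof}

\begin{proposition}\label{p:long}
Suppose that $k\notin J$, that $k\ge K$, and that $k+1,\ldots,k+K\in\bar J$. Put $j=k+102$. Suppose that with $\PP_J$-probability at least $n^{-2}/2$, some entry or hole of row $j$ has a range of size at least $n^{1/4}$ between $T_{j-1}$ and $T_{j+1}$. Then $f_{J\cup k}\ge n^4f_J$.
\end{proposition}

\begin{proof}
One particular entry or hole has such a range with probability at least $n^{-3}/4$. Suppose first that it is the entry $T_{j,i}$. Given all other entries, it is uniform on an interval of at least $n^{1/4}-1$ integers. So it is $\lfloor n^{1/4}/4\rfloor$-loose with probability at least $n^{-3}/12$.

Apply Lemma~\ref{l:loose} repeatedly, row by row, to make each of the entries $T_{j+s,i+s'}$ with $0\le s'\le s\le100$ loose. At each application, the entries that were $\ell$-loose remain $\lfloor\ell/2\rfloor$-loose. The number of applications is an absolute constant, and each loses only a power of $\log n$. So with probability at least $n^{-4}$, row $j'=j+100$ has $101$ entries that are $\lceil n^{1/5}\rceil$-loose. If we began with a hole, the flipped argument gives $101$ such holes in row $j'=j-100$.

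Let $b=j'+1$, so $k+3\le b\le k+K$. Let $a$ be the largest element of $\bar J$ with $k-a\ge b-k$. Then $a<k<b$ is a band.

A loose entry $T_{j',i}$ supplies at least $2n^{1/5}$ columns $x\in X(j'-1,j'+1)\subseteq X(a,b)$ with $r(b,x)=i$. For such $x$, consider the bounds $r^\pm$ for row $k$. If $r(b,x)-r(a,x)\le k-a$, then $r^+(x)=r(b,x)$, so $x$ is in the range of entry $i$ of row $k$. Otherwise $r^-(x)=r(b,x)-(b-k)$, so $x$ is in the range of entry $i-(b-k)+1$. One of these two ranges thus has size at least $n^{1/5}$. The same alternative occurs for $51$ of the loose entries, which gives $51$ different entries of row $k$.

For loose holes the argument is the same. The $i$th hole supplies columns with $x-r(b,x)=i-1$, and these lie in the range of hole $i$ or of hole $i+(b-k)-1$ of row $k$.

By Lemma~\ref{l:insert}(a) and \eqref{e:gain}, we get $f_{J\cup k}/f_J\ge n^{-4}(n^{1/5}/C_0)^{51}\ge n^4$.
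\end{proof}

\section{Stretches and the Yang--Baxter equation}\label{s:YB}

A \emph{stretch} is a maximal interval of integers contained in $\bar J$. Suppose that $j-1$ and $j$ lie in a stretch. Let $N_j=\#(T_{j-1}\sd T_j)$, the number of nonzero entries in row $j$ of the alternating sign matrix. Give each column $x\in[n]$ outside $T_{j-1}\sd T_j$ the sign $+1$ if $r(j,x)-r(j-1,x)=\one[x\in T_j]$, and the sign $-1$ otherwise. Let $\sigma_j$ be the sum of these signs, and for real $\theta$ put
\[
W_j(\theta)=e^{\theta\sigma_j}\,(2\cosh2\theta-1)^{N_j/2}.
\]
This is the weight of one row of the six-vertex model with vertex weights $(\mathsf a,\mathsf b,\mathsf c)=(e^\theta,e^{-\theta},\sqrt{2\cosh2\theta-1})$. For every $\theta$ these satisfy $(\mathsf a^2+\mathsf b^2-\mathsf c^2)/(2\mathsf{ab})=1/2$.

We use the following standard consequence of the Yang--Baxter equation, the commutation relation $[B(u),B(v)]=0$ of the algebraic Bethe ansatz; see \cite[Ch.~9]{Baxter} and \cite[Ch.~VII]{KBI}.
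\begin{quote}
For fixed $T_{j-1}$ and $T_{j+1}$, the sum $\sum_{T_j}W_j(\theta)\,W_{j+1}(\theta')$ is symmetric in $\theta$ and $\theta'$.
\end{quote}
This symmetry also underlies the analysis of the top rows in \cite{GP}. For us its advantage is that it survives any conditioning outside a stretch.

\begin{lemma}\label{l:YB}
If $u-1,u$ and $j-1,j,j+1$ all lie in one stretch, then $\EE_J\,(\#X(j-1,j+1))^2\ge\frac18\,\EE_J\,N_u$.
\end{lemma}

\begin{proof}
By the commutation relation, $\EE_J\prod_sW_s(\theta_s)$ is a symmetric function of the $\theta_s$, where $s$ runs over all ranks of the stretch but the first. Since $W_s(0)=1$, the function $\EE_J[W_s(\theta)W_{s'}(-\theta)]$ is the same for all pairs $s\ne s'$. Hence so is its second derivative at $\theta=0$, namely
\[
\kappa=\EE_J\bigl[(\sigma_s-\sigma_{s'})^2+4(N_s+N_{s'})\bigr].
\]
Taking $s=u$ gives $\kappa\ge4\,\EE_JN_u$.

Now take $(s,s')=(j,j+1)$, and write $X=X(j-1,j+1)$. If neither $x-1$ nor $x$ lies in $X$, then $r(j+1,\cdot)-r(j-1,\cdot)$ is $0$ at both or $2$ at both. In that case column $x$ contributes to neither $N_j$ nor $N_{j+1}$, and it has the same sign in $\sigma_j$ and $\sigma_{j+1}$. There are at most $2\#X$ other columns. So $|\sigma_j-\sigma_{j+1}|$ and $N_j+N_{j+1}$ are both at most $4\#X$, and $\kappa\le32\,\EE_J(\#X)^2$.
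\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:top}}\label{s:proof}

For missing ranks very near the top or bottom, we need one tail estimate.

\begin{lemma}\label{l:tail}
Suppose that $J$ contains every $k$ with $\min(k,n-k)\ge K$, and let $b\in J$ with $b\le K+2$. With $\PP_J$-probability at least $1-e^{-c\lambda}$, all entries of $T_b$ are within $\sqrt n\log n$ of $n/2$.
\end{lemma}

\begin{proof}
By Zeilberger's refined enumeration \cite{Zeil}, the number of monotone triangles with top entry $i$ is proportional to $\binom{n+i-2}{n-1}\binom{2n-i-1}{n-1}$. For $i\ge n/2$, the ratio of the term $i+1$ to the term $i$ is
\[
1-\frac{(n-1)(2i-n)}{i(2n-i-1)}\le1-\frac{2i-n}{2n}.
\]
With the mirror symmetry, this shows that at most $e^{-c\lambda}\#\MT_n$ triangles have a top entry farther than $\sqrt n\log n$ from $n/2$.

The rows above row $b$, and the rows missing from $J$, can be chosen in only $n^{O(1)}$ ways. So $f_J\ge n^{-O(1)}\#\MT_n$. Moreover, by changing or supplying these rows, a $J$-chain becomes a triangle whose top entry is any prescribed entry of $T_b$, and each triangle arises from at most $n^{O(1)}$ chains. The lemma follows.
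\end{proof}

The next proposition is the uniform statement behind both theorems.

\begin{proposition}\label{p:main}
For every $J\subsetneq[n-1]$ there is $k\in[n-1]\setminus J$ for which one of the following holds.
\begin{enumerate}
\item[(i)] $f_{J\cup k}\ge n^4f_J$.
\item[(ii)] $J$ omits at most $2K$ ranks, $\min(k,n-k)<K$, and $f_{J\cup k}\ge c\sqrt n\,(\log n)^{-6}f_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
If two consecutive elements of $\bar J$ differ by more than $\tau$, then Lemma~\ref{l:thick} gives (i). Otherwise Lemma~\ref{l:entropy} provides consecutive $u'<u$ in $\bar J$ such that $\Delta=T_{u'}\sd T_u$ has $\EE_J\#\Delta\ge cn/\log^2n$.

\medskip\noindent
\textsf{Case 1.} Either $u-u'\ge2$, or $u',u$ lie in a stretch with fewer than $K$ ranks.

In the first situation, take the band $(a,k,b)=(u',u-1,u)$. In the second, after a flip we may assume that a missing rank $k$ immediately precedes the stretch. Let $a$ be the largest element of $\bar J$ below $k$, and let $b=u$.

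With probability at least $1/n$ we have $\#\Delta\ge\sqrt n$. For each $x\in\Delta$, the difference $r(u,\cdot)-r(u',\cdot)$ changes from column $x-1$ to column $x$. As $b-a\ge2$, one of these two columns lies in $X(a,b)$. Select such a column for every $(2\lceil\tau\rceil+4)$th element of $\Delta$. Between two selected columns the difference changes more than $\tau$ times. It stays within $[0,\tau]$, so it both rises and falls there. Thus $T_b$ has both an entry and a hole there. Lemma~\ref{l:insert}(b) gives $G\ge n^{10}$, and (i) follows from \eqref{e:gain}.

\medskip
In the remaining cases, $u'=u-1$ and $u$ lie in a stretch $[s_0,s_1]$ with at least $K$ ranks. Lemma~\ref{l:YB} shows that
\begin{equation}\label{e:second}
\EE_J\,(\#X(j-1,j+1))^2\ge cn/\log^2n\qquad\text{for all } s_0<j<s_1 .
\end{equation}

\medskip\noindent
\textsf{Case 2.} Either $s_0>K$ or $s_1<n-K$.

After a flip, assume that $s_0>K$. Put $k=s_0-1$, $j=k+102$ and $X=X(j-1,j+1)$. By \eqref{e:second}, we have $\#X\ge n^{0.49}$ with probability at least $n^{-2}$. If Proposition~\ref{p:long} applies, then (i) holds. If not, then with probability at least $n^{-2}/2$ we have $\#X\ge n^{0.49}$, while every entry and hole of row $j$ has a range of size less than $n^{1/4}$ between $T_{j-1}$ and $T_{j+1}$.

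On this event, select every $\lceil n^{1/4}\rceil$th column of $X$. Let $x<x'$ be successive selected columns. If $(x,x']$ contained no entry of $T_{j+1}$, then all of $X\cap[x,x']$ would lie in the range of entry $r(j+1,x)$ of row $j$, which is too small. In the same way, $(x,x']$ contains a hole of $T_{j+1}$. Let $a$ be the largest element of $\bar J$ below $k$, and let $b=j+1$. Since $X\subseteq X(a,b)$, Lemma~\ref{l:insert}(b) gives $G\ge n^{10}$, and (i) follows.

\medskip\noindent
\textsf{Case 3.} Both $s_0\le K$ and $s_1\ge n-K$.

Now $J$ omits at most $2K$ ranks, and Lemma~\ref{l:tail} applies. After a flip, assume that $k=s_0-1$ is a missing rank, so $1\le k<K$. Put $b=k+3$ and $X=X(k+1,b)$. The set $X$ lies between the first and last entries of $T_b$. So $\#X\le2\sqrt n\log n$, except with probability $e^{-c\lambda}$. Together with \eqref{e:second}, this gives
\[
\PP_J\bigl(\#X\ge\sqrt n/\log^2n\bigr)\ge c/\log^4n .
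\]
Let $a$ be the largest element of $\bar J$ below $k$. Then $X\subseteq X(a,b)$, and the latter set is covered by the ranges of the $k$ entries of row $k$. One of these ranges has size at least $\#X/K$. Lemma~\ref{l:insert}(a) with $p=1$ now gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\alpha(T)=n-1-\#\Des(T)$ be the number of non-descents. By \eqref{e:f},
\[
B_m:=\sum_{\#J=n-1-m}f_J=\sum_{T\in\MT_n}\binom{\alpha(T)}{m}.
\]
Send each $J$ counted in $B_{m+1}$ to the set $J\cup k$ from Proposition~\ref{p:main}. A given set is reached at most $n$ times through (i), and at most $2K$ times through (ii). Also, (ii) occurs only if $m+1\le2K$. Therefore
\begin{equation}\label{e:B}
(m+1)B_{m+1}\le\varepsilon B_m,\qquad\text{where }\varepsilon=C(\log n)^6/\sqrt n .
\end{equation}
Since $\binom{\alpha}{m}\le(m+1)\binom{\alpha}{m+1}$ for $\alpha>m$, we have
\begin{equation}\label{e:bonf}
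(1-\varepsilon)B_m\le B_m-(m+1)B_{m+1}\le h_{n-1-m}\le B_m .
\end{equation}
Hence $h_{n-2-m}\le\varepsilon(1-\varepsilon)^{-1}h_{n-1-m}$ for $0\le m\le n-2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:top}]
We have $B_0=\#\MT_n$, so \eqref{e:B} gives $B_1\le\varepsilon\,\#\MT_n$. In the other direction, given $T_2$ there are $T_{2,2}-T_{2,1}+1$ choices for the top entry. So Lemma~\ref{l:tail} gives
\[
\frac{B_1}{\#\MT_n}\ge\frac{f_{[n-1]\setminus\{1\}}}{\#\MT_n}=\EE_{[n-1]}\frac1{T_{2,2}-T_{2,1}+1}\ge\frac{c}{\sqrt n\log n}.
\]
Finally, $(1-\varepsilon)B_1\le h_{n-2}\le\#\MT_n-h_{n-1}\le B_1$ by \eqref{e:bonf}.
\end{proof}

\begin{remark}
We have made no attempt to optimize constants. The argument says nothing about unimodality between $n=9$ and its threshold. It bounds the ratios $h_{i+1}/h_i$ from below but does not compare them with one another, so it does not address log-concavity.
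\end{remark}

\begin{question}
The ratios $h_{n-2}/h_{n-1}$ for $n=3,\ldots,8$ are approximately $2,\ 2.33,\ 2.40,\ 2.35,\ 2.25,\ 2.12$. What is the first $n$ for which this ratio is less than $1$?
\end{question}

\section{Inversion sets, and proof of Theorem~\ref{t:inv}}\label{s:inv}

In this section $n$ is arbitrary. For a permutation $w$, let $\pi_w$ be the product of the $\pi_i$ along a reduced word, so that $T\le_WT'$ if and only if $T=T'\times\pi_w$ for some $w$. Write $S_k=\{w_1,\ldots,w_k\}$. The following formula is the min-plus description of the Demazure product (compare Pflueger \cite{Pfl}). It reflects the fact that the $\pi_i$ preserve componentwise joins \cite[Proposition 3.4]{EKW1}.

\begin{lemma}\label{l:minplus}
If $T$ has corner sums $r$, then $T\times\pi_w$ has corner sums
\[
(k,y)\longmapsto\min_{0\le j\le n}\bigl(r(j,y)+\#(S_k\setminus[j])\bigr).
\]
\end{lemma}

\begin{proof}
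For the identity permutation this follows from \eqref{e:sums}. The operator $\pi_i$ replaces $r(i,y)$ by $\min(r(i-1,y)+1,\,r(i+1,y))$. If $w_i<w_{i+1}$, then for every $j$
\[
\min\bigl(\#(S_{i-1}\setminus[j])+1,\ \#(S_{i+1}\setminus[j])\bigr)=\#\bigl((S_{i-1}\cup w_{i+1})\setminus[j]\bigr).
\]
The lemma follows by induction on the length of $w$.
\end{proof}

For $Y,S\subseteq[n]$, write $Y(j)=\#(Y\cap[j])$ and $\delta(Y,S)=\max_{0\le j\le n}(S(j)-Y(j))$. For a family $\mathcal Y$ of subsets of $[n]$, and for $A\subseteq[n-1]$, define triangles $T^{\mathcal Y}$ and $T^A$ by their corner sums
\[
r^{\mathcal Y}(j,y)=\min\Bigl(j,\ y,\ \min_{Y\in\mathcal Y}\bigl(Y(j)+(y-\#Y)_+\bigr)\Bigr),\qquad r^A(j,y)=\min(j,y)-\one[j=y\in A].
\]
By Lemma~\ref{l:minplus}, the corner sum of $T^{\mathcal Y}\times\pi_w$ at $(k,y)$ is the minimum of $k$, $y$ and the numbers $k-\delta(Y,S_k)+(y-\#Y)_+$. Comparing with $r^A$, one finds that $T^{\mathcal Y}\times\pi_w=T^A$ if and only if both of the following hold.
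\begin{enumerate}
\item[(W1)] $\delta(Y,S_k)\le(k-\#Y)_++\one[k=\#Y\in A]$ for all $Y\in\mathcal Y$ and all $k$.
\item[(W2)] For each $k\in A$, some $Y\in\mathcal Y$ of size $k$ has $\delta(Y,S_k)=1$.
\end{enumerate}
Since $\delta(Y,S_k)$ grows with $k$ in steps of $0$ or $1$, it suffices to check (W1) for $|k-\#Y|\le1$.

\begin{proposition}\label{p:sat}
Consider clauses $C_1,\ldots,C_M$ in Boolean variables $v_1,\ldots,v_N$, where the first $M_1$ clauses have only positive literals and the others have only negative literals. Let $n\ge3N+2M$. One can construct in polynomial time a family $\mathcal Y$, and ranks $k_1,\ldots,k_M$ depending only on $N$ and $M_1$, with the following properties for every $I\subseteq[M]$ and $A=\{k_t:t\in I\}$.
\begin{enumerate}
\item[(a)] If some assignment satisfies exactly the clauses indexed by $I$, then $T^A\le_WT^{\mathcal Y}$.
\item[(b)] If $T^A\le_WT^{\mathcal Y}$, then some assignment satisfies all of the clauses indexed by $I$.
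\end{enumerate}
\end{proposition}

\begin{proof}
Put $(a_i,b_i,c_i)=(M+3i-2,\,M+3i-1,\,M+3i)$ and $d_t=M+3N+t$. Let $E_t=\{b_1,\ldots,b_N\}$ for $t\le M_1$, and $E_t=\{a_1,c_1,\ldots,a_N,c_N\}$ for $t>M_1$. Define
\[
U_t=[t]\cup E_t\cup\{d_1,\ldots,d_{t-1}\},\qquad U_t^-=U_t\setminus t,\qquad U_t^+=U_t\cup d_t,\qquad k_t=\#U_t .
\]
Obtain $Y_t$ from $U_t$ as follows. For each variable $v_i$ in $C_t$, replace $b_i$ by $c_i$ if $t\le M_1$, and replace $a_i$ by $b_i$ if $t>M_1$. Call the removed elements \emph{marked}. Then $Y_t(j)=U_t(j)-1$ for marked $j$, and $Y_t(j)=U_t(j)$ for all other $j$. Let $\mathcal Y$ consist of all the $U_t^\pm$ and $Y_t$. The $k_t$ differ from one another by at least $2$, so $Y_t$ is the only member of $\mathcal Y$ of size $k_t$.

\medskip\noindent
\textsf{Assertion (a).} Let $w$ list its values in this order:
\begin{itemize}
\item for each $i$, the value $b_i$ if $v_i$ is true, and $c_i$ if it is false;
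\item $1,d_1,2,d_2,\ldots,M_1,d_{M_1}$;
\item for each $i$, the value $c_i$ if $v_i$ is true, and $a_i$ if it is false;
\item $M_1+1,d_{M_1+1},\ldots,M,d_M$, and then all remaining values.
\end{itemize}
For all $j$ we have $S_{k_t}(j)\le U_t(j)$ and $S_{k_t\pm1}(j)\le U_t^\pm(j)$. At a marked $j$, the equality $S_{k_t}(j)=U_t(j)$ holds exactly when the corresponding literal is true. So $\delta(Y_t,S_{k_t})$ is $1$ if $C_t$ is satisfied, and $0$ otherwise. Also $U_t^-(j)\le Y_t(j)$ and $U_t^+(j)\le Y_t(j)+1$. These facts give (W1) and (W2).

\medskip\noindent
\textsf{Assertion (b).} Suppose that $w$ satisfies (W1) and (W2). Applying (W1) to $U_t^\pm$ gives
\[
S_{k_t}(j)\le\min\bigl(U_t^-(j)+1,\ U_t^+(j)\bigr)=U_t(j)\qquad\text{for all } j.
\]
For $t\in I$, condition (W2) therefore forces $S_{k_t}(j)=U_t(j)$ at some marked $j$. If $t\le M_1$ and $j=b_i$, then $U_t(b_i)=U_t(a_i)+1$ shows that $b_i\in S_{k_t}$. If $t>M_1$ and $j=a_i$, then $U_t(b_i)=U_t(a_i)$ shows that $b_i\notin S_{k_t}$. Declare $v_i$ true when $b_i\in S_{N+2M_1}$. Since $k_t\le N+2M_1$ exactly for $t\le M_1$, this satisfies every clause indexed by $I$.
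\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inv}]
\textsf{Assertion (a).} Let $m=\lfloor(n-2)/5\rfloor$. For $P\subseteq[m]$, apply Proposition~\ref{p:sat} to the $m+1$ clauses
\[
\textstyle\bigvee_{i\in P}v_i,\quad \neg v_1,\quad\ldots,\quad\neg v_m,
\]
and call the resulting triangle $T'_{(P)}=T^{\mathcal Y}$. For $Z\subseteq[m]$, let $T_{(Z)}=T^A$, where $A$ corresponds to the first clause together with the clauses $\neg v_i$ for $i\notin Z$. The proposition shows that
\[
T_{(Z)}\le_WT'_{(P)}\quad\text{if and only if}\quad Z\cap P\ne\varnothing .
\]
We finish with the fooling set argument from communication complexity \cite{KN}. For each $Z$, choose $\omega_Z$ in $\Inv(T_{(Z)})$ but not in $\Inv(T'_{([m]\setminus Z)})$. If $Z\not\subseteq Z'$, then $\Inv(T'_{([m]\setminus Z')})$ contains $\omega_Z$ but not $\omega_{Z'}$. So the $2^m$ elements $\omega_Z$ are distinct.

\medskip\noindent
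\textsf{Assertion (b).} The problem is in NP, with $w$ as a certificate. Any satisfiability instance can be put in the form required by Proposition~\ref{p:sat}: replace each literal $\neg v$ by a new variable $v'$, and add the clauses $v\vee v'$ and $\neg v\vee\neg v'$. With $I=[M]$, the instance is satisfiable if and only if $T^A\le_WT^{\mathcal Y}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baxter}
R.J. Baxter, Exactly solved models in statistical mechanics, Academic Press, London, 1982.

\bibitem{Defant}
C. Defant, Weak order on the MacNeille completion of Bruhat order, arXiv:2605.08033.

\bibitem{EKW1}
L. Escobar, P. Klein and A. Weigandt, Algebra and geometry of ASM weak order, arXiv:2502.19266.

\bibitem{EKW2}
L. Escobar, P. Klein and A. Weigandt, Weak order: alternating sign matrices, monotone triangles, and bumpless pipe dreams, arXiv:2606.13518.

\bibitem{Gorin}
V. Gorin, From alternating sign matrices to the Gaussian unitary ensemble, \emph{Comm. Math. Phys.} \textbf{332} (2014), 437--447.

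\bibitem{GP}
V. Gorin and G. Panova, Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory, \emph{Ann. Probab.} \textbf{43} (2015), 3052--3132.

\bibitem{HR}
Z. Hamaker and V. Reiner, Weak order and descents for monotone triangles, \emph{European J. Combin.} \textbf{86} (2020), 103083.

\bibitem{KBI}
V.E. Korepin, N.M. Bogoliubov and A.G. Izergin, Quantum inverse scattering method and correlation functions, Cambridge University Press, 1993.

\bibitem{KN}
E. Kushilevitz and N. Nisan, Communication complexity, Cambridge University Press, 1997.

\bibitem{MRR}
W.H. Mills, D.P. Robbins and H. Rumsey, Alternating sign matrices and descending plane partitions, \emph{J. Combin. Theory Ser. A} \textbf{34} (1983), 340--359.

\bibitem{Pfl}
N. Pflueger, An extended Demazure product on integer permutations via min-plus matrix multiplication, arXiv:2206.14227.

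\bibitem{Ter}
P. Terwilliger, A poset $\Phi_n$ whose maximal chains are in bijection with the $n\times n$ alternating sign matrices, \emph{Linear Algebra Appl.} \textbf{554} (2018), 79--85.

\bibitem{Zeil}
D. Zeilberger, Proof of the refined alternating sign matrix conjecture, \emph{New York J. Math.} \textbf{2} (1996), 59--68.

\end{thebibliography}
\end{document}
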